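\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\ra}{\rightarrow}
\newcommand{\RG}{R\Gamma}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Ss}{\operatorname{SS}}
\newcommand{\Aff}{\mathrm{Aff}}
\newcommand{\pr}{\mathrm{pr}}

\title[Exactness on non-convex sets]{Exactness of constant coefficient complexes and of the $k$-Dirac resolution on non-convex sets}
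\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A resolution of a constant coefficient differential operator, such as the resolution of the $k$-Dirac operator, is exact on every convex open set. We characterize the bounded subanalytic open sets on which it is exact. More generally, for an arbitrary complex with constant coefficients we give a topological formula for the highest degree in which it has cohomology on such a set. The formula holds for hyperfunctions and, if the complex is elliptic, for smooth functions. The characteristic variety may be singular, the operators may have lower order terms, and the boundary may have corners and cusps. For the $k$-Dirac operator in any dimension $m\ge2k$ and a real analytic boundary, the highest degree is the maximal number of negative eigenvalues of explicit Levi forms.
\end{abstract}

\maketitle

\section{Introduction}
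Let $\mathbb S$ be a spinor module of the complex Clifford algebra with generators $\varepsilon_1,\dots,\varepsilon_m$, and let $x=(x_{\alpha i})$ run through the real $m\times k$ matrices. The \textit{$k$-Dirac operator} acts on $\mathbb S$-valued functions of $x$ by
\begin{equation}\label{dirac}
\phi\longmapsto\Big(\sum_{\alpha=1}^m\varepsilon_\alpha\,\partial_{x_{\alpha i}}\phi\Big)_{i=1,\dots,k}.
\end{equation}
For even $m\ge2k$, Sala\v c \cite{S} extended it to a locally exact complex. One motivation was the part played by the Dolbeault complex in the Levi problem. That part rests on global exactness over pseudoconvex sets, and so one wants to know on which open sets the resolution of (\ref{dirac}) is exact.

The same question can be asked for every overdetermined system with constant coefficients, and we will answer it in this generality. Let $\Omega\subset\R^N$ be open, let $\cB$ be the sheaf of hyperfunctions and let
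\begin{equation}\label{complex}
0\ra\cB(\Omega)^{r_0}\xrightarrow{P_0(\partial)}\cB(\Omega)^{r_1}\xrightarrow{P_1(\partial)}\cB(\Omega)^{r_2}\ra\dots\ra0
\end{equation}
be a finite complex given by polynomial matrices $P_j$. We denote its cohomology by $H^j(\Omega,P)$. Let $W_i$ be the algebraic set of those $\zeta\in\C^N$ for which the sequence of matrices $P_j(\zeta)$ is not exact at $\C^{r_i}$. Its \textit{cone at infinity} $W_i^\infty$ is the common zero set of the highest homogeneous parts of the polynomials that vanish on $W_i$. The complex is \textit{elliptic} if no $W_i^\infty$ contains a nonzero real vector.

The set $\Omega$ enters through one integer for each cone $W\subset\C^N$. Take a Stein manifold $T$, a holomorphic map $\zeta:T\ra W$ and a continuous plurisubharmonic function $\psi$ on $T$. These data cut $\Omega$ by a family of half-spaces,
\begin{equation}\label{halfspaces}
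A(\psi):=\{(x,s)\in\Omega\times T:\ \re\langle x,\zeta(s)\rangle+\psi(s)<0\}.
\end{equation}
The \textit{Lefschetz index} $\lambda(W,\Omega)$ is the least $\lambda$ such that the singular homology $H_j(\Omega\times T,A(\psi);\C)$ vanishes for $j>\dim T+\lambda$ and all such data. We will prove that, for every nonempty bounded subanalytic $\Omega$,
\begin{equation}\label{formula}
\max\{j:\ H^j(\Omega,P)\ne0\}=\max_{W_i\ne\emptyset}\ \big(i+\lambda(W_i^\infty,\Omega)\big)-N .
\end{equation}

Exactness of resolutions on convex sets is the theorem of Ehrenpreis, Malgrange and Palamodov (see \cite{E}, \cite{M}, \cite{P}), which Komatsu \cite{Ko} proved for hyperfunctions. For such sets (\ref{formula}) takes the form of the acyclicity criterion of Buchsbaum and Eisenbud \cite{BE}, with $\lambda(W,\Omega)=\dim W$. The closest general results for non-convex sets are sufficient conditions. Palamodov \cite{P} and Kawai \cite{K2} proved vanishing theorems on completely $k$-convex sets. Kawai \cite{K1} obtained finite dimensionality from a generalized Levi form (see also \cite{KK}). Necessary and sufficient geometric conditions were known for special systems, for example for the Dolbeault complex on sets with $\cC^2$ boundary \cite{EV} and for one holomorphic derivative \cite{Su}. We know of no such condition for a general system. The non-homogeneous $k$-Dirac equation is studied in \cite{SW}, and the related $k$-Cauchy--Fueter complex on domains in $\R^4$ in \cite{W}.

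Homological conditions for solvability go back to Treves \cite{T} (see also \cite{CH}). Our proof of necessity is modelled on the use of the holomorphic de Rham complex to bound the homology of Runge pairs, as in \cite{So}. For sufficiency we decompose functions into complex plane waves, in the spirit of the Fantappi\`e transform (see \cite{DS}). This reduces the problem to a vanishing theorem of Andreotti--Grauert type with constructible coefficients. At generic points of the microsupport, that theorem follows from \cite{AG}. To remove the remaining points we let the affine group act and apply the involutivity theorem of Kashiwara, Monteiro Fernandes and Schapira \cite{KMS}. The additional real variable of Section \ref{sec shells} is used as in \cite{Ta}.

The result has limits. The inequality $\ge$ in (\ref{formula}) holds for all bounded open sets, but we prove the opposite one only for subanalytic sets. Also, (\ref{formula}) concerns the cohomological side of the Levi problem, and we do not characterize the domains of monogenicity asked about in \cite{S}.

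The main result is Theorem \ref{main}, which is (\ref{formula}) together with its version for smooth functions. Proposition \ref{quadratic} shows that $\lambda(W,\Omega)$ is determined by quadratic $\psi$ near smooth points of $W$, so the criterion is decidable for semialgebraic data. Proposition \ref{levi} expresses the index by Levi forms, and Theorem \ref{dirac theorem} gives the answer for the $k$-Dirac operator.

\begin{center}\textbf{Notation}\end{center}
\noindent
$\Omega$ a nonempty, bounded, open and subanalytic subset of $\R^N$\\
$\langle z,\zeta\rangle=\sum z_j\zeta_j$; \ $\Delta$ the unit disc; \ $\bar B_\delta$ the closed ball of radius $\delta$ in $\C^N$\\
\textit{cone}: a nonempty algebraic subset of $\C^N$ which is stable under scalars\\
\textit{psh}: continuous and plurisubharmonic\\
$\C_Z$ the constant sheaf on a locally closed set $Z$, extended by zero\\
$\RG_c(Z,\cK)$ compactly supported cohomology of $\cK|_Z$; \ $\RG_c(Z)=\RG_c(Z,\C)$\\
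$\RG_Z(\cK)$ cohomology of $\cK$ with supports in $Z$\\
$D^{\ge a}$ the complexes which have no cohomology in degrees $<a$

\section{The Lefschetz index}
In Section \ref{sec shells} we show that certain cohomological bounds can be checked stratum by stratum. This is applied to the Lefschetz index in Section \ref{sec index}, and the index is computed by Morse theory in Section \ref{sec morse}. Section \ref{sec vanishing} contains the vanishing theorem which leads from topology to analysis. Our reference for sheaves is \cite{KS}. We will often use that $D^{\ge a}$ is stable under extensions, direct summands, filtered colimits and homotopy limits of sequences.

\subsection{Shells}\label{sec shells}
Let $T$ be a complex manifold. We call the subsets
$$\{s\in U,\ \psi(s)<\tau\le\psi'(s)\}\quad\text{and}\quad\{s\in K,\ \psi(s)\le\tau<\psi'(s)\}$$
of $T\times\R$ \textit{shells of the first} and \textit{of the second kind}. Here $U\Subset T$ is open and Stein, $K$ is a compact set with a basis of Stein neighborhoods, and $\psi\le\psi'$ are psh near $\bar U$ or $K$. A bounded complex of sheaves $\cK$ on $T\times\R$ has \textit{depth $\ge a$} if $\RG_c(Z,\cK)\in D^{\ge a}$ for all shells $Z$ of the first kind.

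By a \textit{stratification} we mean a finite chain $T=T_0\supset T_1\supset\dots\supset\emptyset$, where $T_{l+1}=T_l\cap g_l^{-1}(0)$ with $g_l\in\cO(T)$, such that the \textit{strata} $T_l\setminus T_{l+1}$ are manifolds.

\begin{lemma}\label{shells}
Fix a stratification of $T$. The following are equivalent.
\begin{enumerate}[(a)]
\item $\cK$ has depth $\ge a$.
\item $\RG_Z(\cK)\in D^{\ge a}$ for all shells $Z$ of the second kind.
\item The same holds for those $Z$ whose base $K$ lies in one stratum.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a constant $c>\sup\psi'$. A shell of the second kind is $L\setminus L'$, where $L=\{s\in K,\ \psi\le\tau\le c\}$ and $L'$ is defined likewise by $\psi'$. The compact set $L$ has a basis of neighborhoods
$$L_\nu=\{s\in U_\nu,\ \psi-1/\nu<\tau<c+1/\nu\}$$
with $U_\nu$ Stein, and $\RG_L(\cK)$ is the homotopy limit of $\RG_c(L_\nu,\cK)$. The same applies to $L'$, and $L_\nu\setminus L'_\nu$ is a shell of the first kind. So (a) implies (b). Conversely, exhaust $U$ by holomorphically convex compact sets $K_\nu$. Then $\RG_c$ of a shell of the first kind is the colimit of $\RG_{Z_\nu}(\cK)$, where $Z_\nu=\{s\in K_\nu,\ \psi+1/\nu\le\tau<\psi'+1/\nu\}$.

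Assume (c) and let $Z$ be of the second kind. Then $\RG_Z(\cK)$ is an iterated extension of the complexes $\RG_{Z_l}(\cK)$, where $Z_l$ is the part of $Z$ over $T_l\setminus T_{l+1}$. We may suppose that $|g_l|\le1$ near $K$. Then $Z_l$ is the increasing union of its relatively open subsets
$$\{s\in K\cap T_l,\ \ \psi\le\tau<\max(\psi,\ \psi'+\nu^{-1}\log|g_l|)\}.$$
Each of these is a shell of the second kind with base $K\cap T_l\cap\{|g_l|\ge\delta\}$ for some $\delta>0$. Passing to the homotopy limit gives (b).
\end{proof}

\subsection{The index of a holomorphic map}\label{sec index}
Let $\zeta:T\ra\C^N$ be holomorphic and put $f_\zeta(x,s):=\re\langle x,\zeta(s)\rangle$. We say that $\zeta$ has \textit{index $\le\lambda$} if $H_j(\Omega\times U,A(\psi))=0$ for $j>\dim T+\lambda$ whenever $U\subset T$ is open and Stein and $\psi$ is psh on $U$. So $\lambda(W,\Omega)$ is the largest index of a map into $W$. By Poincar\'e duality the condition reads
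\begin{equation}\label{index}
\RG_c(\{(x,s)\in\Omega\times U:\ f_\zeta+\psi\ge0\})\in D^{\ge N+\dim T-\lambda}.
\end{equation}
Homology classes have compact supports. Hence, in checking the condition, we may exhaust $U$ by relatively compact Stein sets. By Richberg's theorem we may also approximate $\psi$ from above by smooth strictly psh functions.

By the exact sequence of a triple, it is equivalent to require the vanishing of $H_j(A(\psi),A(\psi'))$ in the same degrees for all $\psi\le\psi'$. Let $\cK_\zeta$ be the direct image of $\C_{\Omega\times T}$ under the map $\R^N\times T\ra T\times\R$, $(x,s)\mapsto(s,-f_\zeta)$. The preimage in $\Omega\times T$ of a shell of the first kind is $A(\psi)\setminus A(\psi')$. Therefore $\zeta$ has index $\le\lambda$ if and only if $\cK_\zeta$ has depth $\ge N+\dim T-\lambda$.

\begin{lemma}\label{properties}
\begin{enumerate}[(a)]
\item Having index $\le\lambda$ is a local property on $T$. It passes to limits which are uniform on compact sets.
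\item If the restrictions of $\zeta$ to the strata of a stratification have index $\le\lambda$, then so does $\zeta$.
\item If the map $(s,w)\mapsto\zeta(s)$ on $T\times\C^d$ has index $\le\lambda$, then so does $\zeta$.
\item If $T$ is Stein, $\zeta$ takes values in a cone $W$ and $g\in\cO(T\times\C)$, then
$$\RG_c(\{(x,s)\in\Omega\times T:\ \re g(s,\langle x,\zeta(s)\rangle)\ge0\})\in D^{\ge N+\dim T-\lambda(W,\Omega)}.$$
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\psi$ be smooth and strictly psh near the compact set $\bar U$. For a large constant $c$ we have $A(\psi-c)=\Omega\times U$. Using a partition of unity, we pass from $\psi$ to $\psi-c$ through a finite decreasing chain of psh functions, each step being supported in a small ball. By excision, the relative homology of a step can be computed over the intersection of $U$ with that ball. This proves locality.

If $\zeta_\nu\ra\zeta$ uniformly on $\bar U$, then $|f_{\zeta_\nu}-f_\zeta|\le\delta_\nu\ra0$ because $\Omega$ is bounded. The sets $\{f_{\zeta_\nu}+\psi+\delta_\nu<0\}$ lie in $A(\psi)$ and eventually contain any given compact subset of it. So the vanishing passes to the limit.

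(b) Let $Z$ be a shell of the second kind over a stratum $S$ of codimension $c$. The Thom isomorphism gives $\RG_Z(\cK_\zeta)=\RG_Z(\cK_{\zeta|S})[-2c]$, which lies in $D^{\ge N+\dim T+c-\lambda}$. Now apply Lemma \ref{shells}.

(c) For a continuous function $f$ on a locally compact space we have
\begin{equation}\label{suspension}
\RG_c(\{f+\re(w_1^2+\dots+w_d^2)\ge0\})=\RG_c(\{f\ge0\})[-d].
\end{equation}
Indeed, forgetting $\operatorname{Im}w$ is a proper map whose fibers are balls. What remains over a point is $\R^d$ if $f\ge0$. If $f<0$ it is the complement of an open ball, on which $\RG_c$ vanishes. The claim follows from (\ref{index}) and (\ref{suspension}).

(d) Apply (\ref{index}) to the map $(s,\eta,v)\mapsto\eta\,\zeta(s)\in W$ on $T\times\C^2$ and to $\psi=\re(g(s,v)-\eta v)$. With $u=\langle x,\zeta(s)\rangle$ we can write
$$g(s,v)+\eta(u-v)=g(s,u)+(u-v)\big(\eta-g_1(s,u,v)\big),$$
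where $g_1$ is holomorphic. The last two factors can be taken as coordinates on $\C^2$, and (\ref{suspension}) applies.
\end{proof}

We will combine (b) with the following curve selection lemma.

\begin{lemma}\label{curves}
Let $Y$ be an algebraic set and let $h$ be a polynomial which vanishes identically on no component of $Y$. Let $T$ be Stein and let $\zeta:T\ra Y$ be holomorphic. Then $T$ has a stratification such that, locally on each stratum, either $h\circ\zeta$ has no zeros or $\zeta(s)=\gamma(s,0)$. Here $\gamma(s,w)\in Y$ is holomorphic for small $w\in\C$, and $h(\gamma(s,w))=w^e$ with $e\ge1$.
\end{lemma}

\begin{proof}
An irreducible subvariety $S\subset Y\cap h^{-1}(0)$ is a divisor in some irreducible $Y'\subset Y$ on which $h\not\equiv0$. Choose a divisor over $S$ in the normalization of $Y'$. At its general point the normalization is smooth, the divisor is \'etale over $S$, and $h$ is a power of a transversal coordinate. This gives the required local extensions of the inclusion of a Zariski open part of $S$. By Noetherian induction, $Y$ is the disjoint union of $\{h\ne0\}$ and finitely many such parts.

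Suppose that $T_l$ is constructed. Off a proper analytic subset, each component of $T_l$ is smooth and is mapped by $\zeta$ into one of these pieces. By Cartan's theorem B there is $g_l$ which vanishes on these subsets, on the singular locus of $T_l$ and on its components of lower dimension, but not identically on any component of top dimension. Then $\dim T_{l+1}<\dim T_l$.
\end{proof}

The last paragraph also shows that the index of a finite union of cones is the maximum of their indices.

\subsection{Morse groups and Levi forms}\label{sec morse}
Let $G$ be an $\R$-constructible complex on a real analytic manifold $X$, and let $\Ss(G)\subset T^*X$ be its microsupport. We recall some facts from \cite[Sections 5.4, 6.6 and 8.4]{KS}. The set $\Ss(G)$ is subanalytic and Lagrangian. Off a subanalytic subset of smaller dimension, it coincides locally with the conormal bundle of a submanifold $M$. Whenever $\Ss(G)\subset T^*_MX$ near $p$, there is a complex of vector spaces $J$ such that $G\cong J\otimes\C_M$ microlocally at $p$, that is, modulo complexes whose microsupport misses $p$. For example, $\C_{\{\rho<0\}}\cong\C_{\{\rho=0\}}[-1]$ at $p=d\rho\ne0$.

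A point $y$ is \textit{critical} for a smooth function $f$ if $-df(y)\in\Ss(G)$. Its \textit{Morse group} is the stalk at $y$ of the local cohomology of $G$ with supports in $\{f\le f(y)\}$. Suppose that $-df(y)=p$ is as above and that the Hessian of $f|_M$ is non-degenerate with $\ell$ positive eigenvalues. Then the Morse group is $J[-\ell]$. If $f$ is proper on the support of $G$ and its critical points are isolated, then $\RG_c(\{c\le f<c'\},G)$ is an iterated extension of Morse groups.

\begin{lemma}\label{morse}
\begin{enumerate}[(a)]
\item Let $G$ have compact support, let $f$ be real analytic, and suppose that $\RG(\{f\ge c\},G)\in D^{\ge a}$ for all $c$. Then the Morse group of each isolated critical point lies in $D^{\ge a}$.
\item Let $H$ be a real quadratic form on a real subspace $E\subset\C^n$. Suppose that its Hermitian part on $E\cap iE$ has exactly $\ell$ non-negative eigenvalues. Then there is a non-degenerate complex quadratic form $Q_0$ such that $H+\re Q_0$ is non-degenerate on $E$ with exactly $\ell$ positive eigenvalues.
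\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $\RG_c([c,c'),Rf_*G)\in D^{\ge a}$. Since $Rf_*G$ is constructible, for $c'$ close to $c$ this is its local cohomology at $c$ with supports in $(-\infty,c]$. By proper base change, the Morse group of an isolated critical point on the level $c$ is a direct summand.

(b) Choose coordinates in which $E=\C^e\times\R^{e'}\times0$ and the Hermitian part is diagonal, with the non-negative entries first. Subtracting the real part of a complex form, we make $H$ Hermitian on $\C^e$. Then we add the real part of $c\sum_{j\le\ell}w_j^2-c'\sum_{j>e}w_j^2$ with $c'\gg c\gg0$, and perturb slightly.
\end{proof}

\begin{prop}\label{quadratic}
Let $W$ be a cone of pure dimension $d$ and let $W^\circ\subset W$ be smooth, dense and Zariski open.
\begin{enumerate}[(a)]
\item $\lambda(W,\Omega)$ is the largest index of a submersion into $W^\circ$.
\item $\lambda(W,\Omega)\le\lambda$ if and only if
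$$H_j\big(\Omega\times U,\ \{\re(\langle x,\zeta\rangle+Q(\zeta))<0\}\big)=0\quad\text{for }j>d+\lambda,$$
for all polynomials $Q$ of degree $\le2$ and all $U=W\cap B$, where $B$ is a ball with $W\cap\bar B\subset W^\circ$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Apply Lemma \ref{curves} to $Y=W$, with $h$ vanishing on $W\setminus W^\circ$. Locally on the strata, any map into $W$ is then a limit of maps into $W^\circ$. For a map $\zeta$ into a chart of $W^\circ$, the map $(s,w)\mapsto\zeta(s)$ on $T\times\C^d$ is the limit of the submersions $\zeta(s)+\delta w$ as $\delta\ra0$. The claim now follows from Lemma \ref{properties} (a)--(c).

(b) The condition is necessary by definition. For the converse, by (a) and locality, we may assume that $\zeta$ is the projection of $T=U\times\Delta^e$ to a small $U$ on which $d$ linear functions are coordinates. Thus $\cK_\zeta=\cK_U\boxtimes\C_{\Delta^e}$, where $\cK_U$ belongs to the inclusion of $U$. It suffices to prove (\ref{index}) when $\psi$ is a smooth strictly psh exhaustion of a Stein open subset of $T$. After adding a small generic linear function to $\psi$, all critical points of $\psi-\tau$ are non-degenerate and lie at points where $\cK_U\cong J\otimes\C_M$ microlocally. We must show that each Morse group $J[-\ell]$ lies in $D^{\ge N+d+e-\lambda}$.

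Replace $\psi$ by the pluriharmonic part of its second order Taylor polynomial at the critical point. The Hessian on $M\times\Delta^e$ decreases, so it is still negative definite on a subspace of codimension $\ell$. This persists under small changes of the quadratic terms, and we can complete the square in the variables of $\Delta^e$. We obtain a polynomial $Q$ of degree $\le2$ on $U$ such that $\re Q-\tau$ has the same critical covector, and its Hessian on $M$ is negative definite on a subspace of codimension $\ell-e$.

The tangent space of $M$ projects injectively to that of $U$. By Lemma \ref{morse} (b), the Hessian is non-degenerate for some choice of quadratic terms, and hence for a generic one. So we may assume that it is non-degenerate, with $\ell'\le\ell-e$ positive eigenvalues. The hypothesis and Lemma \ref{morse} (a) give $J[-\ell']\in D^{\ge N+d-\lambda}$, as required.
\end{proof}

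Suppose now that $\Omega=\{\rho<0\}$, where $\rho$ is real analytic near $\partial\Omega$ and $d\rho\ne0$ there. Let $T_\zeta^\perp\subset\C^N$ be the annihilator of $T_\zeta W^\circ$. For $x\in\partial\Omega$ and $\zeta\in W^\circ$ with $\re\zeta=d\rho(x)$, the \textit{Levi form} is
\begin{equation}\label{leviform}
w\mapsto\sum_{j,l}\rho_{x_jx_l}(x)\,w_j\bar w_l,\qquad w\in T_\zeta^\perp,\quad\langle w,d\rho(x)\rangle=0.
\end{equation}
We write $\ell(x,\zeta)$ for the number of its non-negative eigenvalues.

\begin{prop}\label{levi}
Let $W,W^\circ$ be as in Proposition \ref{quadratic}, where $W^\circ\subset W\setminus0$ is stable under $\C^*$. Assume that neither $W$ nor any $T^\perp_\zeta$, $\zeta\in W^\circ$, contains a nonzero real vector. Then $\lambda(W,\Omega)=N-1-\min\ell(x,\zeta)$.
\end{prop}

\begin{proof}
Let $\zeta:T\ra W^\circ$ be a bounded submersion of a bounded Stein domain, and let $\psi$ be a smooth strictly psh exhaustion of $T$. Since $\re\zeta\ne0$, all critical points of $f_\zeta+\psi$ for $\C_{\Omega\times T}$ lie on $\partial\Omega\times T$. They satisfy $\re\zeta(s)=-\kappa\,d\rho(x)$ with $\kappa>0$. The assumption on $T^\perp_\zeta$ says that $\re\zeta:T\ra\R^N$ is a submersion. By Sard's theorem, the critical points become non-degenerate after adding a small linear function to $\psi$. The Hessian on $T_x\partial\Omega\oplus T_sT$ is
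\begin{equation}\label{hessian}
\kappa\rho''(v,v)+2\re\langle v,d\zeta(\sigma)\rangle+H(\sigma),
\end{equation}
where $H$ has positive Hermitian part. Extend (\ref{hessian}) to a Hermitian form on the complexification. Then $T^{0,1}_sT$ is a positive subspace, and it is orthogonal to the domain of (\ref{leviform}). So (\ref{hessian}) has at least $\dim T+\min\ell$ positive eigenvalues, and the Morse group lies in $D^{\ge1+\dim T+\min\ell}$. With Proposition \ref{quadratic} (a) this proves $\le$.

Conversely, fix $(x,\zeta)$ and take for $T$ a small neighborhood of $-\zeta$ in $W^\circ$. Choose $\psi=\re Q$ so that $(x,-\zeta)$ is critical. Then $H=\re Q_1$, where $Q_1$ can be any non-degenerate complex quadratic form. The restriction map $\pi:\C^N\ra T_\zeta^*W$ is injective on $\R^N$. Completing the square splits (\ref{hessian}) into a form of signature $(d,d)$ and the form $\rho''-\re Q_1^{-1}$ on $E=\pi(T_x\partial\Omega)$.

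We have $\pi v'=i\pi v$ exactly when $v+iv'\in T_\zeta^\perp$. So the Hermitian part of $\rho''$ on $E\cap iE$ is one half of (\ref{leviform}). By Lemma \ref{morse} (b) we can make the Morse group equal to $\C[-1-d-\ell(x,\zeta)]$. Lemma \ref{morse} (a) then gives $1+d+\ell(x,\zeta)\ge N+d-\lambda(W,\Omega)$.
\end{proof}

\subsection{A vanishing theorem with constructible coefficients}\label{sec vanishing}
Let $\cL$ be any bounded complex of sheaves on a real analytic manifold. Its \textit{truncated microsupport} $\Ss_a(\cL)\subset\Ss(\cL)$ is the closure of the set of covectors $d\varphi(y)$ such that $\varphi(y)=0$ and $H^j_{\{\varphi\ge0\}}(\cL)_y\ne0$ for some $j\le a$. Whether $p\in\Ss_a(\cL)$ depends only on the microlocal class of $\cL$ at $p$. We will use \cite[Theorem 4.1]{KMS}, which rests on a theorem of Bony: \textit{if two $\cC^1$ functions vanish on $\Ss_a(\cL)$, then so does their Poisson bracket.}

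For a compact set $D\subset\C^n$, let $G*\C_D$ be the direct image of $G\boxtimes\C_D$ under addition.

\begin{prop}\label{vanishing}
Let $G$ be an $\R$-constructible complex with compact support on $X=\C^n$. Suppose that $\RG(\{\re g\ge0\},G)\in D^{\ge a}$ for all polynomials $g$ of degree $\le2$. Then $\RG(X,G\otimes\cO)\in D^{\ge a}$, and the restriction map
$$H^a(X,(G*\C_D)\otimes\cO)\ra H^a(X,G\otimes\cO)$$
is injective for every compact convex set $D\ni0$.
\end{prop}

\begin{proof}
\textit{Step 1: a reduction.} Let $G_\epsilon$ be the convolution of $G$ with the closed ball of radius $\epsilon$. The class of polynomials $g$ is translation invariant, so projecting to the ball shows that $G_\epsilon$ satisfies the hypothesis. The groups in the conclusion are the colimits, as $\epsilon\ra0$, of those for $G_\epsilon$.

Off the zero section, $\Ss(G_\epsilon)$ is contained in the image of $\Ss(G)$ under $(z,\xi)\mapsto(z-\epsilon\xi/|\xi|,\xi)$. Fix a point in each of the finitely many components of the regular part of $\Ss(G)\setminus0$. Except for finitely many focal values of $\epsilon$, the map $z-\epsilon\xi/|\xi|$ has rank $2n-1$ at these points. By analyticity it then has this rank generically. We may therefore assume that, off the zero section and a subanalytic set $\Lambda$ of dimension $<2n$, the set $\Ss(G)$ is locally contained in the conormal bundle of a real analytic hypersurface.

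\textit{Step 2: a sheaf on the affine group.} Let $\Aff$ be the complex affine group of $X$, with Lie algebra $\mathfrak a$ and action $\alpha:\Aff\times X\ra X$. For a complex $G'$ with compact support put
$$\cL(G'):=R\pr_{1*}(\pr_2^{-1}G'\otimes\alpha^{-1}\cO),\qquad\cL:=\cL(G).$$
Since $\gamma^{-1}\cO\cong\cO$ for $\gamma\in\Aff$, this complex is isomorphic to all its left translates. Its stalks are isomorphic to $\RG(X,G'\otimes\cO)$. Viewing $D$ as a set of translations, we have $\RG(D,\cL)=\RG(X,(G*\C_D)\otimes\cO)$.

Identify $T^*\Aff$ with $\Aff\times\mathfrak a^*$ by left translations. The moment map $\mu:T^*X\ra\mathfrak a^*$, $\mu(z,\xi)=(\xi,z\otimes\xi)$, is an embedding off the zero section. A covector of $\Ss(\alpha^{-1}\cO)$ at $(\gamma,z)$ has the form $(\mu(z,\xi),\xi)$. A covector of $\Ss(\pr_2^{-1}G')$ has first component zero. So the tensor product is non-characteristic, and \cite[Propositions 5.4.14 and 5.4.4]{KS} give
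\begin{equation}\label{moment}
\Ss(\cL(G'))\subset\Aff\times\big(-\mu(\Ss(G'))\big).
\end{equation}
In particular, $\cL(\cdot)$ turns a microlocal isomorphism at a nonzero covector $p$ into one at $(1,-\mu(p))$. Here all complexes involved can be cut off by a large ball. By invariance and (\ref{moment}), the part of $\Ss_a(\cL)$ off the zero section is $\Aff\times(-\mu(\Sigma))$ for some $\Sigma\subset\Ss(G)\setminus0$.

\textit{Step 3: $\Sigma\subset\Lambda$.} Let $p\in\Ss(G)\setminus\Lambda$ be nonzero. Then $p=d\rho(z_0)$ and $G\cong J\otimes\C_{\{\rho<0\}}$ microlocally near $p$. Let $q$ be the largest number of negative eigenvalues of the usual Levi form of $M=\{\rho=0\}$ in a small neighborhood of $z_0$. Apply Lemma \ref{morse} (b) at a point where this number is attained. It gives $g$ such that $\re g$ has an isolated critical point there, with Morse group $J[-1-(n-1-q)]$. By Lemma \ref{morse} (a),
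\begin{equation}\label{J}
J\in D^{\ge a+q-n}.
\end{equation}

Let $X_0$ be the intersection of $\{\rho<0\}$ with a much smaller ball about $z_0$, and let $\delta$ be the distance to $M$. By Oka's argument (compare \cite{EV}), the Levi form of $-\log\delta$ has at most $q$ negative eigenvalues on $X_0$. Indeed, suppose that
$$\log\delta(z+w)\ge\log\delta(z)+\re h(w)+c|w|^2$$
for small $w$ in a subspace of dimension $q+1$, where $h$ is a polynomial, $h(0)=0$ and $c>0$. Let $z^*\in M$ be the point nearest to $z$. Then $\rho(z+w+e^{h(w)}(z^*-z))\le-c'|w|^2$, which gives $q+1$ negative eigenvalues at $z^*$.

Adding a strictly psh exhaustion of the ball to $-\log\delta$, we get an exhaustion of $X_0$ with at least $n-q$ positive eigenvalues. By \cite{AG}, $H^j(X_0,\cO)=0$ for $j>q$. By Serre duality, $\cL_0:=\cL(\C_{X_0})$ lies in $D^{\ge n-q}$, and a class in $H_c^{n-q}(X_0,\cO)$ is zero if it annihilates all $\bar\partial$-closed $(n,q)$-forms $\beta$ on $X_0$.

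A section of $\cH^{n-q}(\cL_0)$ is given locally by $\gamma\mapsto[\gamma^*\omega]$, where $\omega$ is a fixed compactly supported $\bar\partial$-closed $(0,n-q)$-form. The function $\gamma\mapsto\int_{X_0}\gamma^*\omega\wedge\beta$ is the fiber integral of a $\bar\partial$-closed $(n,n)$-form, so it is holomorphic. Hence a section over a connected open set is zero as soon as one of its germs is zero. This means that $\Ss_{n-q}(\cL_0)$ lies in the zero section. By (\ref{J}) so does $\Ss_a(J\otimes\cL_0)$, and Step 2 gives $p\notin\Sigma$.

\textit{Step 4: $\Sigma=\emptyset$.} Suppose not. Take a subanalytic stratification of $\Lambda$, a stratum $\Lambda'$ of the largest dimension that meets $\Sigma$, and $p\in\Sigma\cap\Lambda'$. Near $p$ we have $\Sigma\subset\Lambda'$. As $\dim\Lambda'<2n$, the manifold $\Lambda'$ is not coisotropic. So there are two functions supported near $p$ which vanish on $\Sigma$ and whose Poisson bracket is nonzero at $p$. Extend them along $-\mu$ to functions with small support on $\mathfrak a^*$, and pull these back to $T^*\Aff$. Both $-\mu$ and $T^*\Aff\ra\mathfrak a^*$ preserve Poisson brackets up to sign. This contradicts \cite[Theorem 4.1]{KMS}.

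\textit{Step 5: the conclusion.} We now know that $H^j_{\{\varphi\ge0\}}(\cL)_\gamma=0$ for $j\le a$ whenever $\varphi(\gamma)=0$ and $d\varphi(\gamma)\ne0$. Suppose that the lowest nonzero cohomology sheaf $\cH^j(\cL)$ has $j<a$. Its local cohomology with supports in $\{\varphi\ge0\}$ vanishes at such points in degrees $0$ and $1$. So its sections extend uniquely from any coordinate ball to any larger concentric ball, and it is locally constant. Restricting to the subgroup $X$ of translations, we find that its stalk is
$$H^j(X,\cL|_X)=H^j(X\times X,G\boxtimes\cO)=H^j(X,G)\otimes\cO(X).$$
This is zero by the hypothesis for $g=0$, a contradiction. Hence $\cL\in D^{\ge a}$.

Finally, the support of a section of $\cH^a(\cL)$ cannot be touched from outside by a ball, so it is open and closed. Since $D$ is connected, $H^a(D,\cL)$ injects into the stalk at $0$.
\end{proof}

\section{Exactness of constant coefficient complexes}
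In Section \ref{sec dual} we replace (\ref{complex}) by its dual. Section \ref{sec necessity} shows that exactness bounds the Lefschetz indices. The converse is prepared in Section \ref{sec waves}, and the main theorem is proved in Section \ref{sec main}. We return to the $k$-Dirac operator in Section \ref{sec dirac}.

\subsection{The dual complex}\label{sec dual}
Let $R=\C[\zeta_1,\dots,\zeta_N]$, and let $F$ be the complex with $F^{-j}=R^{r_j}$ whose differentials are the transposes of the $P_j$. Tensor products with $F$ are taken over $R$, and $\zeta_j$ acts on functions of $z\in\C^N$ as $-\partial_{z_j}$. Put $\sigma(x,v)=x+v$ and
$$C:=F\otimes[\cO(\bar\Omega)\ra\cO(\partial\Omega)],\qquad C(\delta):=\RG_c(\Omega\times\bar B_\delta,\sigma^{-1}(F\otimes\cO)),$$
where the bracket is placed in degrees $0$ and $1$. Compact subsets of $\R^N$ have bases of Stein neighborhoods, so $C$ represents $C(0)$. It is a complex of duals of nuclear Fr\'echet spaces. Since $\cB(\Omega)=\cO(\bar\Omega)'/\cO(\partial\Omega)'$, the dual complex $C'$ has cohomology $H^j(\Omega,P)$.

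\begin{lemma}\label{duality}
Suppose that $C\in D^{\ge-q}$ and that $H^{-q}(C(\delta))\ra H^{-q}(C)$ is injective for all $\delta>0$. Then $H^j(\Omega,P)=0$ for $j>q$.
\end{lemma}

\begin{proof}
By the closed range theorem it is enough to show that $dC^{-q-1}$ is closed. Choose bases of Stein neighborhoods $U_\nu\supset U'_\nu$ of $\bar\Omega$ and $\partial\Omega$, each relatively compact in the previous one, whose components all meet these sets. Let $E_\nu\subset C$ be the graded Banach space of bounded holomorphic cochains on $(U_\nu,U'_\nu)$. By the Krein--\v Smulian theorem it suffices to show that $I:=E^{-q}_\nu\cap dC$ is closed in $E^{-q}_\nu$.

Take $\delta$ so small that $\sigma$ maps the pair $(\bar\Omega,\partial\Omega)\times\bar B_\delta$ into $(U_\nu,U_\nu')$. By hypothesis, the class of any $u\in I$ pulls back to zero in $H^{-q}(C(\delta))$. The pair $(\bar\Omega,\partial\Omega)$ is triangulable. So for large $\nu'$ there is a continuous map $\varrho:(U_{\nu'-1},U'_{\nu'-1})\ra(\bar\Omega,\partial\Omega)$ with $|\varrho(z)-z|\le\delta$. The composition of $z\mapsto(\varrho(z),z-\varrho(z))$ with $\sigma$ is the inclusion. Hence $u$ is a coboundary on this pair, and $I\subset dE_{\nu'}$.

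Put $p_\kappa(u)=\inf\{\|v\|_\kappa:\ dv=u\}$. The norms $\|\cdot\|_\nu+p_\kappa$ on $I$, for $\kappa=\nu'$ and $\kappa=\nu'+1$, are complete and comparable, and so they are equivalent. By Montel's theorem, the seminorm $p_{\nu'+1}$ is precompact on the unit ball of the first norm. So the injection $I\ra E_\nu$ is bounded below up to a compact seminorm, and its range is closed.
\end{proof}

\subsection{The necessary condition}\label{sec necessity}
The next proof uses only that $\Omega$ is open and bounded. For the complex with the single term $\cB(\Omega)$ it shows that $\lambda(W,\Omega)\le N$ for every $W$.

\begin{prop}\label{necessity}
If $H^j(\Omega,P)=0$ for $j>q$ and $W_i\ne\emptyset$, then $\lambda(W_i^\infty,\Omega)\le N+q-i$.
\end{prop}

\begin{proof}
The closure of $\{(h\theta,h):\theta\in W_i,\ h\in\C^*\}$ meets $h=0$ in $W_i^\infty$. By Lemmas \ref{curves} and \ref{properties}, it is enough to bound the index of a map $\zeta$ on a ball in $\C^n$ which has the following property. There are holomorphic maps $\theta_l$, $l\in\Z$, with values in $W_i$, such that $\theta_l/l\ra-\zeta$ uniformly as $|l|\ra\infty$. Let $\psi$ be psh on a Stein open subset $U$ of the ball.

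The set $Y'=\{\psi(s)<\log|w|\}$ is Stein and Runge in $Y=U\times\C^*$. By the K\"unneth formula and Serre duality, $\RG_c(\Omega\times Y,F\otimes\cO_{\C^N\times Y})[n+1]$ is the dual of the Fr\'echet complex $C'\hat\otimes\cO(Y)$. The same holds for $Y'$. By nuclearity both Fr\'echet complexes are exact in degrees $>q$, and the cocycles of degree $q$ for $Y$ are dense in those for $Y'$. So both duals lie in $D^{\ge-q}$, and the map between them is injective on $H^{-q}$.

Let $\cG$ and $\cF$ be the direct images of $\cO_{\C^N\times Y}|_{\R^N\times Y}$ and $\cO_Y$ under $w\mapsto\tau=\log|w|$. Put $Z=\{\tau\le\psi(s)\}\subset U\times\R$. We have shown that
\begin{equation}\label{runge}
\RG_c(\Omega\times Z,F\otimes\cG)\in D^{\ge n+1-q}.
\end{equation}

A germ of $\cG$ at $(x,s,\tau)$ is a Laurent series $\sum u_l(z,s)w^l$ with $|u_l|\le c\,e^{-l\tau-\epsilon|l|}$ near $(x,s)$. Multiplication of $u_l$ by $e^{\langle z,\theta_l(s)\rangle}$ maps this stalk isomorphically to the stalk at $(x,s,\tau+f_\zeta)$. It transforms the commuting operators $u_l\mapsto(\partial_{z_j}+\theta_{l,j})u_l$ into $\partial_{z_j}$. By the Poincar\'e lemma, their Koszul complex on $\cG$ is a resolution of $\Phi^{-1}\cF$, where $\Phi(x,s,\tau)=(s,\tau+f_\zeta)$. The ring $R$ acts on the $l$-th coefficient of $\Phi^{-1}\cF$ through $\theta_l$, so the ideal of $W_i$ acts by zero. Put $E:=\RG_c(\Omega\times Z,\Phi^{-1}\cF)$. By (\ref{runge}), $F\otimes E\in D^{\ge n+1-q}$.

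Let $H^b(E)$ be the lowest nonzero cohomology of $E$, if there is one, and let $\mathfrak p$ be one of its associated primes. The zero set of $\mathfrak p$ lies in $W_i$. So the minimal complex homotopy equivalent to $F_{\mathfrak p}$ begins in a degree $-i'\le-i$. Its differential kills the elements annihilated by $\mathfrak p$, and therefore $H^{b-i'}(F\otimes E)\ne0$. It follows that $E\in D^{\ge n+1-q+i}$.

Now use the exact sequence
$$0\ra\cF\xrightarrow{\,w-1\,}\cF\ra\cO_{U\times\{0\}}\ra0.$$
The set $(\Omega\times Z)\cap\Phi^{-1}(U\times\{0\})$ is identified with $\{f_\zeta+\psi\ge0\}\subset\Omega\times U$. Hence $\RG_c$ of this set, with coefficients in the inverse image of $\cO_U$, lies in $D^{\ge n-q+i}$. The holomorphic de Rham resolution on $U$ gives the same bound for constant coefficients. This is (\ref{index}) with $\lambda=N+q-i$.
\end{proof}

\subsection{Complex plane waves}\label{sec waves}
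Let $B\subset\C^N$ be open and let $r:B\ra\C^N$ be holomorphic. We define $\cE_r$ as the derived direct image of $\C_\Omega\boxtimes\cO_{B\times\C}$ under
$$\R^N\times B\times\C\ra B\times\C,\qquad(x,b,u)\mapsto(b,t)=(b,\ u-\langle x,r(b)\rangle).$$
This map is proper on the support. Let $\cN_r$ be the derived direct image of $\cE_r|_{t\ne0}$ under $(b,t)\mapsto(b,\log|t|)\in B\times\R$.

\begin{lemma}\label{one map}
If $r$ takes values in a cone $W$, then $\cN_r$ has depth $\ge a:=2N+1-\lambda(W,\Omega)$.
\end{lemma}

\begin{proof}
Let $Y\Subset B\times\C$ be open, Stein and subanalytic. Let $G$ be the direct image of $\C_{\Omega\times Y}$ under $(x,b,t)\mapsto(b,t+\langle x,r(b)\rangle)$. It is constructible with compact support, and $\RG(G\otimes\cO)=\RG_c(Y,\cE_r)$. By Lemma \ref{properties} (d) for $T=Y$, it satisfies the hypothesis of Proposition \ref{vanishing}. Take for $D$ the closed disc of radius $\delta$ in the $t$-axis. We get that $\RG_c(Y,\cE_r)\in D^{\ge a}$ and that
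$$H^a_c(B\times\C,(\C_Y*\C_D)\otimes\cE_r)\ra H^a_c(Y,\cE_r)$$
is injective. Both facts pass to increasing unions, so they hold for every Stein open set $Y\subset B\times\C$.

Let $U,\psi,\psi'$ define a shell of the first kind. For $\phi>0$ put $Y(\phi)=\{b\in U,\ |t|>\phi(b)\}$, which is Stein if $\log\phi$ is psh. Computing stalks gives $\C_{Y(\phi)}*\C_D=\C_{Y(\phi+\delta)}$. The preimage of the shell is $Y(e^\psi)\setminus Y(e^{\psi'})$. So we must show that a class in $H_c^a(Y(e^{\psi'}),\cE_r)$ which vanishes in $Y(e^\psi)$ is zero.

Such a class comes from $Y(e^{\psi'}+\delta)$ for some $\delta>0$. Interpolating linearly between $\psi$ and $\psi'$, choose $e^\psi=\phi_0\le\dots\le\phi_\nu=e^{\psi'}$ with $\log\phi_l$ psh and $\phi_{l+1}\le\phi_l+\delta$. If the class vanishes in $Y(\phi_l)$, then by injectivity it vanishes in $Y(\phi_l+\delta)$, and so in the larger set $Y(\phi_{l+1})$. Induction on $l$ finishes the proof.
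\end{proof}

We write $\cE$ and $\cN$ when $r$ is the identity of $\C^N$. These are complexes of $R$-modules, where $\zeta_j$ acts on $\cO_{\C^N\times\C}$ as $-b_j\partial_u$.

\begin{lemma}\label{all strata}
If $\lambda(W_i^\infty,\Omega)\le N+q-i$ whenever $W_i\ne\emptyset$, then $F\otimes\cN$ has depth $\ge N+1-q$.
\end{lemma}

\begin{proof}
We first construct an algebraic stratification of $\C^N$. Given $T_l$, choose a component $T'$, and let $i$ be the largest index with $T'\subset W_i^\infty$. Put $i=-\infty$ if there is none. There is a polynomial $h$ which vanishes on all $W_j$, $j>i$, and whose highest homogeneous part $h_0$ is not identically zero on $T'$. Take for $g_l$ a multiple of $h_0$ which vanishes on the singular locus and on the other components of $T_l$, but not identically on $T'$. The process stops because $R$ is Noetherian.

By Lemma \ref{shells} it suffices to bound $F\otimes E$, where $E=\RG_Z(\cN)$ and $Z$ is a shell of the second kind over one stratum $S$. Let $i$ and $h$ belong to $S$.

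Over $\{h_0\ne0\}$, the operator $h(-b\partial_u)$ is an ordinary differential operator in $u$ with invertible leading coefficient. It is surjective on $\cO$, and its kernel is the inverse image of a sheaf on the $b$-space. So over this set the cone of $h$ on $\cE$ is also such an inverse image. Since $\RG_c$ of a half-open annulus is zero, the cone of $h$ on $\cN$ has depth $\ge a$ there for every $a$. By Lemma \ref{shells}, $h$ acts invertibly on $E$.

The complex $F[1/h]$ is exact in degrees $<-i$ at every point of $\{h\ne0\}$. So it is homotopy equivalent to a complex of projective modules in degrees $\ge-i$. If $i=-\infty$, then $F\otimes E=0$. Otherwise it remains to show that $E\in D^{\ge2N+1-\lambda(W_i^\infty,\Omega)}$.

Now $S$ is a closed submanifold of the Stein manifold $\{g_l\ne0\}$. By \cite{DG} there is a holomorphic retraction $r:B\ra S\subset W_i^\infty$ of a neighborhood of $S$. The complex $E$ is the cohomology of $\C_\Omega\boxtimes\cO$ with supports in the preimage of $Z$, and this preimage is the same for $r$ and for the identity. So $E\cong\RG_Z(\cN_r)$ as complexes of vector spaces. Lemmas \ref{one map} and \ref{shells} give the bound.
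\end{proof}

\begin{lemma}\label{radon}
The complex $\RG_c(\Omega\times(\bar B_\delta\setminus0),\sigma^{-1}(F\otimes\cO))[-N]$ is a direct summand of $\RG_c(\{b\in\Delta^N,\ 0<|t|\le\delta|b|\},F\otimes\cE)$.
\end{lemma}

\begin{proof}
The map $(v,b)\mapsto(b,\langle v,b\rangle)$ from $\bar B_\delta\times\Delta^N$ onto $\{|t|\le\delta|b|\}$ is proper with convex fibers. It identifies $\{v=0\}$ with $\{t=0\}$. So the second complex is
$$\RG_c(\Omega\times(\bar B_\delta\setminus0),\sigma^{-1}(F\otimes\cQ)),\qquad\cQ:=R\pr_{1!}\Psi^{-1}\cO,$$
where $\Psi:\C^N\times\Delta^N\ra\C^{N+1}$ is given by $\Psi(z,b)=(b,\langle z,b\rangle)$. It remains to show that $\cO_{\C^N}[-N]$ is an $R$-linear direct summand of $\cQ$.

Resolve $\C_{\Delta^N}$ by the $N$-th external power of $\C_{\bar\Delta}\ra\C_{\partial\Delta}$ and use Laurent expansions. We find that $\cQ$ is concentrated in degree $N$. Its sections are represented by functions $\phi(b,u)$, and its stalk at $z$ consists of the series
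$$\phi=\sum_{\beta\in\mathbb N^N,\ l\ge0}c_{\beta,l}\ b^{-\beta-(1,\dots,1)}\,(u-\langle z,b\rangle)^l$$
which converge near the torus $|b_j|=1$, $u=\langle z,b\rangle$. Averaging $e^{iN\vartheta}\phi(e^{i\vartheta}b,e^{i\vartheta}u)$ over $\vartheta$ is an $R$-linear projection of this sheaf. It keeps the terms with $l=|\beta|$. On its image, the morphism to $\cO_{\C^N}$ given by integration over the torus is
$$\phi\ \longmapsto\ (2\pi i)^{-N}\int\phi(b,\langle z',b\rangle)\,db=\sum_\beta c_{\beta,|\beta|}\frac{|\beta|!}{\beta!}(z'-z)^\beta.$$
This is bijective on stalks, since on both sides convergence means that the coefficients grow at most exponentially. It transforms $b_j\partial_u$ into $\partial_{z_j}$.
\end{proof}

\subsection{The exactness criterion}\label{sec main}

\begin{thm}\label{main}
Let (\ref{complex}) be any finite complex of constant coefficient differential operators. Let $\Omega\subset\R^N$ be a nonempty bounded subanalytic open set and let $q\in\Z$. Then $H^j(\Omega,P)=0$ for all $j>q$ if and only if
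$$\lambda(W_i^\infty,\Omega)\le N+q-i\qquad\text{whenever }W_i\ne\emptyset.$$
In other words, (\ref{formula}) holds. If the complex is elliptic, the same is true with $\cC^\infty(\Omega)$ in place of $\cB(\Omega)$.
\end{thm}

\begin{proof}
The inequalities are necessary by Proposition \ref{necessity}. Assume that they hold. If all $W_i$ are empty, then $F$ is contractible and there is nothing to prove.

The set $\{b\in\Delta^N,\ 0<|t|\le\delta|b|\}$ is the increasing union of the preimages of the shells of the first kind with $\psi=-\nu$ and $\psi'=\max(-\nu,\log\delta|b|)$. By Lemmas \ref{all strata} and \ref{radon},
$$\RG_c(\Omega\times(\bar B_\delta\setminus0),\sigma^{-1}(F\otimes\cO))\in D^{\ge1-q}.$$
So, for every $\delta$, the map $H^j(C(\delta))\ra H^j(C)$ is bijective if $j<-q$ and injective if $j=-q$.

Let $\delta\ra\infty$. In the variables $(x,x+v)$, the homotopy limit of the complexes $C(\delta)$ becomes
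\begin{equation}\label{limit}
\RG_c(\Omega)\otimes_\C(F\otimes\cO(\C^N)).
\end{equation}
Its $j$-th cohomology surjects onto $\varprojlim H^j(C(\delta))$, which is $H^j(C)$ for $j<-q$. Let $i$ be the largest index with $W_i\ne\emptyset$. Then $F$ is homotopy equivalent to a complex of projective modules in degrees $\ge-i$. Taking a point for $T$ and $\zeta=0$, $\psi=0$ in (\ref{index}), we get $\RG_c(\Omega)\in D^{\ge i-q}$. Hence (\ref{limit}) lies in $D^{\ge-q}$, and so does $C$. Lemma \ref{duality} now gives $H^j(\Omega,P)=0$ for $j>q$.

If the complex is elliptic, some elliptic polynomial $h$ vanishes on all $W_i$. Then $F[1/h]$ is contractible, so a power of $h$ is homotopic to zero on $F$. On the other hand, $h(\partial)$ is bijective on $\cB(\Omega)/\cC^\infty(\Omega)$ by elliptic regularity and solvability. So the complex with coefficients in this quotient is exact, and $\cB(\Omega)$ and $\cC^\infty(\Omega)$ give the same cohomology.
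\end{proof}

Suppose that $\Omega$ is semialgebraic and that all data have algebraic coefficients. The pairs in Proposition \ref{quadratic} (b) then form a semialgebraic family. By the effective versions of Hardt's triviality theorem and of triangulation (see \cite{BPR}), their homology can be computed. Hence there is an algorithm which finds the number (\ref{formula}), and which in particular decides whether a resolution is exact on $\Omega$.

\subsection{The resolution of the $k$-Dirac operator}\label{sec dirac}
The symbol of (\ref{dirac}) at a complex $m\times k$ matrix $\zeta$ has a kernel exactly when the columns of $\zeta$ span an isotropic subspace. So the characteristic variety is
$$V=\{\zeta:\ \zeta^T\zeta=0\}.$$
It contains no nonzero real matrix. Thus Theorem \ref{main} applies, with smooth coefficients, to a resolution of (\ref{dirac}) for all $m$ and $k$. For $m\ge2k$ the answer is explicit.

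\begin{thm}\label{dirac theorem}
Let $k\ge2$, let $m\ge2k$ be even or odd, and let $\Omega\subset\R^{mk}$ be a nonempty bounded subanalytic open set. The highest degree in which the resolution of the $k$-Dirac operator has cohomology on $\cC^\infty(\Omega)$ is $\lambda(V,\Omega)-\dim V$.

If $\Omega=\{\rho<0\}$ has smooth real analytic boundary, this degree is the maximal number of negative eigenvalues of the forms
$$A\longmapsto\sum\rho_{x_{\alpha i}x_{\beta j}}(x)\,(\zeta A)_{\alpha i}\overline{(\zeta A)_{\beta j}},\qquad A=A^T,\quad\operatorname{tr}(A\zeta^T\bar\zeta)=0.$$
Here $A$ is a complex $k\times k$ matrix, $x\in\partial\Omega$, and $\zeta\in V$ has rank $k$ and real part $d\rho(x)$. In particular, the resolution is exact on $\Omega$ in all positive degrees if and only if these forms are positive semidefinite.
\end{thm}

\begin{proof}
Put $c=k(k+1)/2$. Since $m\ge2k$, the set $V^\circ$ of matrices of rank $k$ is dense in $V$. It is smooth of codimension $c$, and $T_\zeta^\perp=\{\zeta A:A=A^T\}$. This space is contained in $V$, so it has no nonzero real element.

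Let $M_m$ be the cokernel of the transposed symbol of (\ref{dirac}). It is a graded $R$-module with support $V$. For even $m$, the complex of \cite{S} has length $c$ and is exact on formal power series. So its transposed symbols form a free resolution of $M_m$, and $M_m$ is Cohen--Macaulay. For odd $m$, the $k$ coordinates of the last row cut the support of $M_{m+1}$ in codimension $k$. They therefore form a regular sequence on $M_{m+1}$, and the quotient $M_m\oplus M_m$ is Cohen--Macaulay too.

In both cases there is a resolution of length $c$, for which $W_i\subset V$ and $W_c=V$. Theorem \ref{main} gives the degree $c+\lambda(V,\Omega)-mk=\lambda(V,\Omega)-\dim V$.

For a smooth real analytic boundary this equals $c-1-\min\ell(x,\zeta)$ by Proposition \ref{levi}. Finally, $\langle\zeta A,\re\zeta\rangle=\frac12\operatorname{tr}(A\zeta^T\bar\zeta)$, which is nonzero for the identity matrix $A$. So the Levi form (\ref{leviform}) is the form in the statement, its domain has dimension $c-1$, and it has $c-1-\ell(x,\zeta)$ negative eigenvalues.
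\end{proof}

\begin{thebibliography}{KMS}
\bibitem[AG]{AG} A. Andreotti, H. Grauert, Th\'eor\`emes de finitude pour la cohomologie des espaces complexes, Bull. Soc. Math. France 90 (1962), 193--259.
\bibitem[BPR]{BPR} S. Basu, R. Pollack, M.-F. Roy, \textit{Algorithms in real algebraic geometry}, 2nd ed., Springer, 2006.
\bibitem[BE]{BE} D. Buchsbaum, D. Eisenbud, What makes a complex exact?, J. Algebra 25 (1973), 259--268.
\bibitem[CH]{CH} P. Cordaro, J. Hounie, Local solvability for a class of differential complexes, Acta Math. 187 (2001), 191--212.
\bibitem[DS]{DS} A. D'Agnolo, P. Schapira, Leray's quantization of projective duality, Duke Math. J. 84 (1996), 453--496.
\bibitem[DG]{DG} F. Docquier, H. Grauert, Levisches Problem und Rungescher Satz f\"ur Teilgebiete Steinscher Mannigfaltigkeiten, Math. Ann. 140 (1960), 94--123.
\bibitem[EV]{EV} M. Eastwood, G. Vigna Suria, Cohomologically complete and pseudoconvex domains, Comment. Math. Helv. 55 (1980), 413--426.
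\bibitem[E]{E} L. Ehrenpreis, \textit{Fourier analysis in several complex variables}, Wiley, 1970.
\bibitem[KK]{KK} M. Kashiwara, T. Kawai, On the boundary value problem for elliptic system of linear differential equations I, Proc. Japan Acad. 48 (1972), 712--715.
\bibitem[KMS]{KMS} M. Kashiwara, T. Monteiro Fernandes, P. Schapira, Involutivity of truncated microsupports, Bull. Soc. Math. France 131 (2003), 259--266, arXiv:math/0205200.
\bibitem[KS]{KS} M. Kashiwara, P. Schapira, \textit{Sheaves on manifolds}, Springer, 1990.
\bibitem[K1]{K1} T. Kawai, Finite-dimensionality of cohomology groups attached to systems of linear differential equations, J. Math. Kyoto Univ. 13 (1973), 73--95.
\bibitem[K2]{K2} T. Kawai, Vanishing of cohomology groups on completely $k$-convex sets, Publ. RIMS Kyoto Univ. 11 (1976), 775--784.
\bibitem[Ko]{Ko} H. Komatsu, Resolutions by hyperfunctions of sheaves of solutions of differential equations with constant coefficients, Math. Ann. 176 (1968), 77--86.
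\bibitem[M]{M} B. Malgrange, Syst\`emes diff\'erentiels \`a coefficients constants, S\'eminaire Bourbaki 1962/63, exp. 246.
\bibitem[P]{P} V. P. Palamodov, \textit{Linear differential operators with constant coefficients}, Springer, 1970.
\bibitem[S]{S} T. Sala\v c, Resolution of the $k$-Dirac operator, Adv. Appl. Clifford Algebr. 28 (2018).
\bibitem[SW]{SW} Y. Shi, W. Wang, The Hartogs--Bochner extension for monogenic functions of several vector variables and the Dirac complex, arXiv:2412.12689.
\bibitem[So]{So} G. Sorani, Homologie des $q$-paires de Runge, Ann. Scuola Norm. Sup. Pisa (3) 17 (1963), 319--332.
\bibitem[Su]{Su} H. Suzuki, On the global existence of holomorphic solutions of the equation $\partial u/\partial x_1=f$, Sci. Rep. Tokyo Kyoiku Daigaku Sect. A 11 (1972), 253--258.
\bibitem[Ta]{Ta} D. Tamarkin, Microlocal condition for non-displaceability, arXiv:0809.1584.
\bibitem[T]{T} F. Treves, Study of a model in the theory of complexes of pseudodifferential operators, Ann. of Math. 104 (1976), 269--324.
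\bibitem[W]{W} W. Wang, The Neumann problem for the $k$-Cauchy--Fueter complexes over $k$-pseudoconvex domains in $\R^4$ and the $L^2$ estimate, arXiv:1704.02856.
\end{thebibliography}

\end{document}
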